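\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Ishimori equation]{The sharp range of Lipschitz and analytic well-posedness for the hyperbolic-elliptic Ishimori equation}
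\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spaces $B^\sigma_{2,q}(\R^2;\mathbb S^2)$, $\sigma>0$, $1\le q<\infty$, in which the hyperbolic-elliptic Ishimori system with an arbitrary coupling constant has a Lipschitz flow. If $\sigma>1$ or $(\sigma,q)=(1,1)$, the flow is real analytic, locally in time, for data of any size. For data of small energy, and for dispersed data of large energy, it is analytic and Lipschitz uniformly for all times. In every other space of the scale the flow is not uniformly continuous, even near a constant map. In particular Lipschitz well-posedness in $H^\sigma$, previously known for small data and $\sigma>3/2$, holds if and only if $\sigma>1$. The main tool is a gauge adapted to the direction in which each frequency travels.
\end{abstract}
\maketitle\tableofcontents

\section{Introduction}

We study how solutions of the hyperbolic-elliptic Ishimori system
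\begin{equation}\label{EQ}
\begin{cases}
\partial_t s=s\times\square s+b(\partial_1\phi\,\partial_2s+\partial_2\phi\,\partial_1s),\\
\Delta\phi=2s\cdot(\partial_1s\times\partial_2s),\\
s(0)=f
\end{cases}
\end{equation}
depend on their data. Here $s(t):\R^2\to\mathbb S^2\subset\R^3$, $\square=\partial_1^2-\partial_2^2$, $b\in\R$, and $\nabla\phi$ is given by convolution with the gradient of the Newton kernel. The model is due to Ishimori \cite{I}. It is integrable for $b=1$, and for $b=0$ it is the hyperbolic Schr\"odinger map equation. It is invariant under rotations of $\mathbb S^2$ and under the scaling $s(Nx,N^2t)$, for which $\dot H^1$ is critical.

Smooth small solutions were constructed by Soyeur \cite{S}. Kenig and Nahmod \cite{KN} obtained local existence for large data in $H^\sigma$, $\sigma>3/2$, and uniqueness in $H^2$. Wang \cite{W} proved that, for every $b$ and $\sigma>3/2$, the flow on $[-1,1]$ is Lipschitz on a small ball of $H^\sigma$. For $b=1$, Bejenaru, Ionescu and Kenig \cite{BIK} proved global regularity at small energy, and stability for a semidistance built from the gauge fields. For a general coupling constant, Zhang and Zhou \cite{ZZ} proved global well-posedness at small energy (they write the drift as $\nabla\phi\cdot\nabla s$). Their flow is continuous in $H^\sigma$, $\sigma\ge1$, and differences of solutions are estimated in $L^2$. As far as we know, \cite{W} has remained the best result on Lipschitz dependence in the norm of the data.

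For elliptic Schr\"odinger maps with small data, the perturbative theory reaches $H^{d/2+}$ \cite{B1} and the critical Besov space; see \cite{B2,IK} for $d\ge3$ and \cite{B3} for $d\ge2$. For wave maps, D'Ancona and Georgiev \cite{DG} showed that uniform continuity fails in the critical Sobolev space.

We fix some notation. Let $X=B^\sigma_{2,q}(\R^2)$ with $\sigma>0$ and $1\le q<\infty$, so that $X=H^\sigma$ if $q=2$. For $Q\in\mathbb S^2$ let
$$X_Q=\{f:\R^2\to\mathbb S^2:\ f-Q\in X\},$$
with the distance $\|f-f'\|_X$, and let $H^\infty_Q=\bigcap_mH^m_Q$. We call $X$ \emph{admissible} if $X\subset L^\infty$, that is, if
$$\sigma>1\qquad\text{or}\qquad(\sigma,q)=(1,1).$$
Put $\Pi(y)=y/|y|$. For admissible $X$, a map $\Phi$ from an open subset of $X_Q$ to $C_b(I;X_Q)$ is \emph{real analytic} if, for each $f$ in its domain, $\zeta\mapsto\Phi(\Pi(f+\zeta))-Q$ is real analytic near $0\in X$. The Littlewood--Paley projections are denoted by $P_N$, $N\in2^{\mathbb Z}$. The main result is the following.

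\begin{theorem}\label{t1}
For every $b\in\R$ and $E>0$ there is $\epsilon_1=\epsilon_1(b,E)>0$ with the following property. Let $X$ be admissible, $Q\in\mathbb S^2$, $\Lambda\ge0$, and
\begin{gather*}
\mathcal U=\Big\{f\in X_Q:\ \|\nabla f\|_{L^2}<E,\ \sup_{N\ge\Lambda}\|P_N\nabla f\|_{L^2}<\epsilon_1\Big\},\\
I=\{t\in\R:\ \Lambda^2|t|\le\epsilon_1\}.
\end{gather*}

(a) For $f\in\mathcal U\cap H^\infty_Q$, \eqref{EQ} has a unique solution $\Phi(f)\in C(I;H^\infty_Q)$.

(b) $\Phi$ has a unique real analytic extension $\Phi:\mathcal U\to C_b(I;X_Q)$, and each $\Phi(f)$ solves \eqref{EQ} in the sense of distributions.

(c) If $f,f'\in\mathcal U$ and $\|f-Q\|_X,\|f'-Q\|_X\le R$, then
$$\sup_{t\in I}\|\Phi(f)(t)-\Phi(f')(t)\|_X\le C(b,X,R)\|f-f'\|_X.$$
\end{theorem}

The local statement involves no smallness. If $\sigma>1$, every bounded subset of $X_Q$ lies in one of the sets $\mathcal U$. If $X=B^1_{2,1}$, every compact subset does. For $\Lambda=0$ we have $I=\R$, and $\mathcal U$ contains all data of small energy, however large their norm in $X$.

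Theorem \ref{t1} is deduced from an expansion around an arbitrary smooth solution, with constants that do not depend on the length of the time interval.

\begin{theorem}\label{t2}
Let $X$ be admissible and $R>0$. There are $\rho,C>0$, depending only on $b,X,R$, with $C\rho\le1/2$, such that the following holds. Let $s\in C(I;H^\infty_Q)$ solve \eqref{EQ} on an interval $I\ni0$, with
$$\|f-Q\|_X\le R,\qquad\|\nabla s\|_{L^4(I\times\R^2)}\le R.$$
Then for $\zeta\in H^\infty(\R^2;\R^3)$ with $\|\zeta\|_X\le\rho$, the solution with data $\Pi(f+\zeta)$ exists on $I$ and equals $s+\sum_{n\ge1}\Phi_n(\zeta)$. Here $\Phi_n:X\to C_b(I;X)$ is a homogeneous polynomial of degree $n$ and norm at most $C^n$.
\end{theorem}

The range of spaces cannot be enlarged.

\begin{theorem}\label{t3}
Let $b\in\R$, and assume that $X$ is not admissible or that $X=L^2$. Let $\mathcal B$ be a ball of $X_Q$ centered at $Q$. If $\sigma=1$, the center may be any element of $H^\infty_Q$. Then there are $t_n\to0$ and solutions $s_n,s_n'\in C([0,t_n];H^\infty_Q)$ with data in $\mathcal B$ such that
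$$\|s_n(0)-s_n'(0)\|_X\to0,\qquad\inf_n\|s_n(t_n)-s_n'(t_n)\|_X>0.$$
\end{theorem}

\begin{remark}
In Sections 2--7 the sign in $\square$ serves only to raise indices. Hence Theorems \ref{t1} and \ref{t2} also hold for Schr\"odinger maps from $\R^2$ to $\mathbb S^2$. For that equation, smallness in $\dot B^1_{2,\infty}$ and the $L^4$ norm were used as regularity criteria by Smith \cite{Sm} and by Dodson and Smith \cite{DS}. We make no claim of global existence for arbitrary data.
\end{remark}

We now describe the proof. As in \cite{KN,BIK}, we express $\nabla s$ in a Coulomb frame. The resulting field $\psi$ solves a cubic system with the magnetic term $2i(1-b)A^j\partial_j\psi$, where $A=K*F$, $K$ is the Biot--Savart kernel and $F$ is quadratic in $\psi$. When two solutions are subtracted this term loses a derivative. Smoothing estimates do not directly recover it, since $|K|$ is not integrable along lines.

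Our first step is to write, for each small set $\p$ of frequencies,
$$K=K_\p+\nabla\Theta_\p,$$
where $\Theta_\p$ is bounded and $K_\p$ is supported in a sector \emph{transversal} to the group velocity on $\p$. The gradient is removed by a change of phase. The remaining potential is dominated by integrals of $|F|$ over transversal lines, and a one-dimensional interaction estimate controls these without loss. Secondly, the contribution of that potential to a difference of solutions is not small for large data, but it passes only from lower to higher frequencies. Gronwall's inequality in the frequency variable then applies. Finally, we return from $\psi$ to $s$ by an ordinary differential equation in a Banach algebra. This is where $X\subset L^\infty$ is needed.

Several tools are borrowed. Lemma \ref{trans} is a variant of the bilinear virial identities of Planchon and Vega \cite{PV} and of the div-curl estimate in \cite{ZZ}. Its combination with the space $V^2$ follows \cite{IT,ZZ}. Gauges depending on the frequency go back to Tao \cite{T}, and phases depending on the direction to Rodnianski and Tao \cite{RT}. The case $\sigma<1$ of Theorem \ref{t3} adapts the small dispersion argument of Christ, Colliander and Tao \cite{CCT}.

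Section 2 introduces the function spaces, and Section 3 the gauges and the interaction estimate. Sections 4 and 5 contain the linear and trilinear estimates. Section 6 bounds derivatives of all orders with respect to the data. The theorems are proved in Sections 7 and 8.

\section{Notations and main resolution spaces}

The indices $j,k$ take the values $1,2$ and are summed when repeated. Raising an index changes the sign of the second component, so $\square=\partial^j\partial_j$ and $\Delta=\partial_k\partial_k$. Through Section 6, $I$ is a compact interval, $t_0\in I$, $X$ is admissible, and $\|\cdot\|_p$ is the norm of $L^p(I\times\R^2)$. Implicit constants may depend on $b$ and on the number $E$ in \eqref{H} below. They depend on $X$ only when one of the norms $X,Y,y$ occurs, and never on $I$.

Fix a smooth radial $\eta:\R^2\to[0,1]$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. The numbers $N,M,\lambda,\mu$ belong to $2^{\mathbb Z}$. The operator $P_{\le N}$ has symbol $\eta(\xi/N)$, and $P_N=P_{\le N}-P_{\le N/2}$, $P_{>N}=1-P_{\le N}$. Let $\gamma(N,\lambda)=\min(N/\lambda,\lambda/N)$. For a nonnegative sequence $c$ put
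$$(\K c)_N=\sum_\lambda\gamma(N,\lambda)^{1/2}c_\lambda,\qquad(\HH c)_N=\sum_{\lambda\ge N/64}c_\lambda,\qquad\M c=\min(\K c,\HH c).$$
Let $r=\sigma-1$, $Y=B^r_{2,q}$, and $\|c\|_y=\|c\|_{\ell^2}+\|(N^rc_N)_{N\ge1}\|_{\ell^q}$. Then $\|u\|_Y\approx\|(\|P_Nu\|_{L^2})\|_y$ and $\|u\|_X\approx\|u\|_{L^2}+\|\nabla u\|_Y$. By Young's inequality,
\begin{equation}\label{young}
\|\K c\|_{\ell^2}\lesssim\|c\|_{\ell^2},\qquad\|\M c\|_y\lesssim\|c\|_y,
\end{equation}
where for the weighted part of the norm we use $\K$ if $r=0$ and $\HH$ if $r>0$.

For a real vector field $\alpha$ let
$$L_\alpha=i\partial_t+\square+2i\alpha^j\partial_j+i(\partial_j\alpha^j).$$
Direct computation gives
\begin{equation}\label{mass}
\partial_t|u|^2+2\partial_j\big(\im(\bar u\cdot\partial^ju)+\alpha^j|u|^2\big)=2\im(\bar u\cdot L_\alpha u).
\end{equation}
If $\theta$ is real and $\alpha-\beta=\nabla\theta+\alpha'$, then
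\begin{equation}\label{conj}
\begin{gathered}
L_\beta(e^{i\theta}u)=e^{i\theta}\big(L_\alpha u-2i\alpha'^j\partial_ju+Wu\big),\\
W=-\partial_t\theta-i\partial_j\alpha'^j-\partial^j\theta\,\partial_j\theta-2\beta^j\partial_j\theta.
\end{gathered}
\end{equation}
Let $P$ be convolution with a kernel $\chi$ such that $\|\chi\|_{L^1}+\||x|\nabla\chi\|_{L^1}\lesssim1$. Integration by parts gives
$$[\alpha^j,P]\partial_ju(x)=\int\big[\partial_j\chi(z)(\alpha^j(x)-\alpha^j(x-z))+\chi(z)\partial_j\alpha^j(x-z)\big]u(x-z)\,dz.$$
Hence there is a measure $\nu$ of mass $O(1)$ with
\begin{equation}\label{comm}
|[L_\alpha,P]u|(x)\le\int|\nabla\alpha(x-z')|\,|u(x-z)|\,d\nu(z,z').
\end{equation}

Let $\delta_0$ be a small absolute constant, fixed in Lemma \ref{trans}. Using a smooth partition of unity and its dyadic dilates, write $P_N=\sum_{\p\in\mathcal C_N}P_\p$. There are $O(1)$ terms, and the symbol of $P_\p$ is supported in $B(\xi_\p,\delta_0N)\cap\{|\xi|\ge N/2\}$, where $N/2\le|\xi_\p|\le2N$. Let $P'_\p$ and $P''_\p$ have the symbols $\eta((\xi-\xi_\p)/\delta_0N)$ and $\eta((\xi-\xi_\p)/2\delta_0N)$. Below, $\p$ always belongs to $\mathcal C_N$.

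For $u\in C^1(I;L^2)$ with values in some $\mathbb C^d$ and compact Fourier support, put
$$[u]_N^2=\|u\|_{L^\infty L^2}^2+\inf_\alpha\|\bar u\cdot L_\alpha u\|_1,$$
where the infimum is over real $\alpha\in C(I;C^1_b)$ with $|\alpha|\le\delta_0N$. A \emph{$\p$-wave} is such a function $w$, with Fourier support in $B(\xi_\p,4\delta_0N)$ and $[w]_N+\|w\|_4\le1$. The resolution spaces are defined by
\begin{gather*}
\|f\|_{\N_\p}=\sup_{w\ \p\text{-wave}}\big\||f||w|\big\|_1,\qquad
\|u\|_{Z_\p}=\sup_{\|f\|_{\N_\p}\le1}\big\||f||u|\big\|_1,\\
\|u\|_{Z_N}=\sum_{\p\in\mathcal C_N}\|P_\p u\|_{Z_\p}.
\end{gather*}
The norms $\N_\p$ and $Z_\p$ are monotone in the modulus and invariant under translations in $x$. So they are stable under multiplication by bounded functions and convolution with integrable kernels. By duality we have the following \emph{transfer principle}: a bound for all $\p$-waves in a mixed Lebesgue norm, or in a weighted $L^2$ norm, holds on the unit ball of $Z_\p$. In particular, with
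$$S=L^\infty L^2\cap L^4,\qquad\V=L^2+L^{4/3}L^4+L^1L^\infty,$$
H\"older's inequality and the square function estimate give
\begin{equation}\label{basic}
\begin{gathered}
\|u\|_S\lesssim\|u\|_{Z_\p},\qquad\|u\|_S^2\lesssim\sum_N\|u\|_{Z_N}^2,\\
\|f\|_{\N_\p}\le\|f\|_{4/3},\qquad\|Vu\|_{\N_\p}\lesssim\|V\|_\V\|u\|_S.
\end{gathered}
\end{equation}
We use the Strichartz estimate $\|e^{it\square}u_0\|_{L^4(\R^3)}\lesssim\|u_0\|_{L^2}$ of \cite{GS}. Taking $\alpha=0$, it shows that $\|(\|u\|_{Z_N})\|_y$ is finite for $u\in C^1(I;H^\infty)$. This justifies the absorption arguments below.

Finally, let $u$ depend smoothly on a real parameter $h$. We write
$$u^\circ=u|_{h=0},\qquad\delta u=u-u^\circ,\qquad u^{(n)}=\partial_h^nu|_{h=0}/n!.$$
We say that $u$ is \emph{controlled} in a normed space $\mathcal W$, with constant $C$, if $\|u^{(n)}\|_{\mathcal W}\le C^{n+1}$ for all $n\ge0$. When we derive one such property from others, the new constant depends only on the old ones and on $b,E,X$. For $\rho>0$ and an integer $n_0$ we define the \emph{Taylor norms}
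$$\tn{u}_{\mathcal W}^2=\sum_{n=0}^{n_0}(1+n)^2\rho^{2n}\|u^{(n)}\|_{\mathcal W}^2.$$
The space $\ell^2$ with weight $(1+n)^2$ is a convolution algebra. Hence every multilinear estimate remains true for the Taylor norms, uniformly in $\rho$ and $n_0$. So does the second inequality in \eqref{basic}, by exchanging the two sums.

\section{Preliminary lemmas}

Let $K(x)=x^\perp/(2\pi|x|^2)$, where $x^\perp=(-x_2,x_1)$. Then \eqref{EQ} reads
\begin{equation}\label{EQ2}
\partial_ts=s\times\square s+2bA^j\partial_js,\qquad A=K*F,\qquad F=-s\cdot(\partial_1s\times\partial_2s).
\end{equation}
We take from the classical theory \cite{KN} only the following fact. Every $f\in H^\infty_Q$ has a solution in $C([-T,T];H^\infty_Q)$, and $T>0$ is bounded below on sets of data that are bounded in every $H^m_Q$.

\begin{lemma}\label{smooth}
Solutions in $C(I;H^\infty_Q)$ are unique. Suppose that the data depend smoothly on finitely many parameters $h$, and that the solutions exist on $I$ and are bounded in each $H^m_Q$ uniformly in $h$. Then $s-Q$ is a smooth function of $(t,h)$ with values in $H^\infty$.
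\end{lemma}
\begin{proof}[\textbf{Proof of Lemma \ref{smooth}}]
Here constants depend on $I$ and on high norms of the solutions. For $m\ge2$ and $d\in H^\infty(\R^2;\R^3)$ we have
\begin{equation}\label{en}
|\langle s\times\square d+2bA^j\partial_jd,d\rangle_{H^m}|\le C\big(\|d\|_{H^m}+\|s\cdot d\|_{H^{m+1}}\big)\|d\|_{H^m}.
\end{equation}
Indeed, after an integration by parts, the only terms with more than $m$ derivatives on $d$ have the form $\int\partial s\cdot(\partial^{m+1}d\times\partial^md)$. Since $\partial s\perp s$,
$$\partial s\cdot(d_1\times d_2)=(s\cdot d_1)\,\partial s\cdot(s\times d_2)+(s\cdot d_2)\,\partial s\cdot(d_1\times s).$$
By Leibniz's rule, the bracket in \eqref{en} bounds $s\cdot\partial^{m+1}d$ in $L^2$ and $s\cdot\partial^md$ in $H^1$. In the term containing the latter we integrate by parts once more. This proves \eqref{en}.

We claim that every $n$-fold difference $d$ of $s$ in $h$, with steps of length at most $\varepsilon\le1$, is $O(\varepsilon^n)$ in each $C(I;H^m)$. If $d=s'-s$, then $\|A'-A\|_{L^4}+\|\nabla(A'-A)\|_{H^{m-1}}\le C\|d\|_{H^m}$, so
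$$\partial_td=s\times\square d+2bA^j\partial_jd+O_{H^m}(\|d\|_{H^m}).$$
Also $s\cdot d=-|d|^2/2$ is $O(\|d\|_{L^\infty})$ in $H^{m+1}$. Gronwall's inequality gives uniqueness and the case $n=1$. For $n\ge2$, the discrete Leibniz rule gives the same equation, up to products of at least two differences of total order at least $n$. By induction these are $O(\varepsilon^n)$ in each $H^m$. So is $s\cdot d$, because $|s|^2=1$. The claim follows from \eqref{en}. It implies smoothness in $h$, and \eqref{EQ2} gives smoothness in $t$.
\end{proof}

Consider a smooth one-parameter family of solutions; a single solution is regarded as a constant family. Put $\partial_0=\partial_t$, $\partial_3=\partial_h$, and for $l,m\in\{0,1,2,3\}$ let
$$F_{lm}=-s\cdot(\partial_ls\times\partial_ms),\qquad A_l=\Delta^{-1}\partial_kF_{kl}.$$
Here $\Delta^{-1}\partial_k$ is convolution with $x_k/(2\pi|x|^2)$, and $A=(A_1,A_2)$ agrees with \eqref{EQ2}. The form $F_{lm}$ is closed, so $\partial_lA_m-\partial_mA_l=F_{lm}$.

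Since the domain is contractible, there is a smooth frame $G=(G_1,G_2,s)\in SO(3)$. Its connection form $G_2\cdot\partial_lG_1$ also has curvature $F_{lm}$, so it differs from $A_l$ by a gradient. After rotating the frame we may assume $G_2\cdot\partial_lG_1=A_l$. With $\psi_l=(G_1+iG_2)\cdot\partial_ls$ and $D_l=\partial_l+iA_l$ we have
\begin{equation}\label{frame}
\begin{gathered}
D_l\psi_m=D_m\psi_l,\qquad F_{lm}=\im(\psi_l\bar\psi_m),\\
\partial_lG=(G\Omega_l)\times G,\qquad\Omega_l=(-\im\psi_l,\re\psi_l,A_l),
\end{gathered}
\end{equation}
the cross product being taken with each column. All derivatives of $G$ are bounded, so $\psi_l$ is smooth with values in $H^\infty$. We write
$$\psi=(\psi_1,\psi_2),\qquad\bpsi=(\psi_1,\psi_2,h\psi_3),\qquad\Psi=(\bpsi,A),\qquad a=(1-b)A.$$

\begin{lemma}\label{gauge}
We have $L_a\bpsi=\mathbf V\bpsi$. Each entry of the matrix $\mathbf V$ is a sum of homogeneous multipliers of order zero applied to products of two components of $\Psi$ or $\bar\Psi$. The equations for $\psi$ do not involve $\psi_3$. Moreover,
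\begin{equation}\label{energy}
\Big|\frac d{dt}\|\psi(t)\|_{L^2}^2\Big|\le C(b)\|\psi(t)\|_{L^4}^4.
\end{equation}
\end{lemma}
\begin{proof}[\textbf{Proof of Lemma \ref{gauge}}]
Equation \eqref{EQ2} says that $\psi_0=iD^j\psi_j+2bA^j\psi_j$. From $D_0\psi_l=D_l\psi_0$ we get, for $l=1,2,3$,
$$L_a\psi_l=\big(A_0+(1-2b)A^jA_j-ib\,\partial^jA_j\big)\psi_l+i(2b\,\partial_lA_j-F_{lj})\psi^j.$$
Here $\partial_lA_j=\Delta^{-1}\partial_j\partial_kF_{kl}+F_{lj}$. Since $A_0$ and $A^jA_j$ are real, \eqref{mass} gives \eqref{energy}. It remains to treat $A_0=\Delta^{-1}\partial_kF_{k0}$. We have
$$F_{k0}=-\partial^j\re(\psi_k\bar\psi_j)+\tfrac12\partial_k(\psi^j\bar\psi_j)+2bA^jF_{kj}.$$
The last term is also the divergence of a quadratic expression, because $\dv A=0$ implies
\begin{align*}
A_1F&=\partial_1(A_1A_2)+\tfrac12\partial_2(A_2^2-A_1^2),\\
A_2F&=-\partial_2(A_1A_2)+\tfrac12\partial_1(A_2^2-A_1^2).\qedhere
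\end{align*}
\end{proof}

For a unit vector $e$ let $m_e[u](t,\tau)=\int_{e\cdot x=\tau}|u(t,x)|^2$. Let $\Sigma_\p=\{e\in\mathbb S^1:e_j\xi_\p^j\ge N/4\}$ and
$$B_\p(u,v)^2=\sup_{e\in\Sigma_\p,\ z\in\R}\int_I\int_\R m_e[u](t,\tau+z)\,m_e[v](t,\tau)\,d\tau\,dt.$$
In each argument $B_\p$ is a supremum of weighted $L^2$ norms, and it is invariant under separate translations of $u$ and $v$.

\begin{lemma}[Interaction estimate]\label{trans}
Let $u$ and $v$ have Fourier supports in $B(\xi_\p,4\delta_0N)$ and $B(0,4\delta_0N)$. If $\delta_0$ is small enough, then
$$B_\p(u,v)\lesssim N^{-1/2}[u]_N[v]_N.$$
\end{lemma}
\begin{proof}[\textbf{Proof of Lemma \ref{trans}}]
By Bernstein's inequality, $B=B_\p(u,v)$ is finite. Choose vector fields that nearly attain the infima in $[u]_N$ and $[v]_N$. Fix $e\in\Sigma_\p$ and $z$, and write $m=m_e[u]$, $m'=m_e[v]$. Integrating \eqref{mass} over lines gives $\|\partial_tm+\partial_\tau J\|_{L^1}\lesssim[u]_N^2$ and $\|\partial_tm'+\partial_\tau J'\|_{L^1}\lesssim[v]_N^2$, where
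\begin{align*}
J&\ge(\tfrac12-2\delta_0)Nm-2m^{1/2}m_e[(\nabla-i\xi_\p)u]^{1/2},\\
|J'|&\le2\delta_0Nm'+2m'^{1/2}m_e[\nabla v]^{1/2}.
\end{align*}
We differentiate $\iint_{\tau>\tau'+z}m(\tau)m'(\tau')\,d\tau\,d\tau'$ in $t$ and integrate over $I$. This yields
$$\Big|\int_I\int_\R\big(J(\tau+z)m'(\tau)-m(\tau+z)J'(\tau)\big)\,d\tau\,dt\Big|\lesssim[u]_N^2[v]_N^2.$$
The functions $(\nabla-i\xi_\p)u$ and $\nabla v$ are convolutions of $u$ and $v$ with kernels of mass at most $C\delta_0N$, where $C$ is absolute. Therefore
$$B_\p((\nabla-i\xi_\p)u,v)+B_\p(u,\nabla v)\le C\delta_0NB.$$
By the Cauchy--Schwarz inequality, taking the supremum over $e$ and $z$, we obtain $(\frac12-C\delta_0)NB^2\lesssim[u]_N^2[v]_N^2$.
\end{proof}

Let $\p'\in\mathcal C_\lambda$. The transfer principle, applied in each argument, gives
\begin{equation}\label{Bz}
B_\p(u,v)\lesssim N^{-1/2}\|u\|_{Z_\p}\|v\|_{Z_{\p'}}\qquad\text{if }\lambda\le\delta_0N.
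\end{equation}
If $\lambda\le N$ and $v$ has Fourier support in $B(0,4\lambda)$, then
\begin{equation}\label{bil}
\|uv\|_2\lesssim(\lambda/N)^{1/2}\|u\|_{Z_\p}\|v\|_{Z_{\p'}}.
\end{equation}
For $\lambda\le\delta_0N$ this follows from \eqref{Bz} and Bernstein's inequality on lines, $|v(x)|^2\lesssim\lambda\, m_e[v](e\cdot x)$. Otherwise it follows from the $L^4$ bounds.

We now define the directional gauge. Choose a smooth $\beta_\p\ge0$ on $\mathbb S^1$ with integral one, supported in $\{e^\perp:e\in\Sigma_\p\}$ and depending only on $\xi_\p/N$. Put $K_\p(x)=\beta_\p(x/|x|)\,x^\perp/|x|^2$. Let $\Theta_\p$ be a primitive of $\frac1{2\pi}-\beta_\p$ on the circle, extended to be homogeneous of degree zero. Then $K=K_\p+\nabla\Theta_\p$. In polar coordinates we see that
$$|K_\p*f(x)|\le\int_{\Sigma_\p}\beta_\p(e^\perp)\Big(\int_{e\cdot x'=e\cdot x}|f(x')|\Big)de.$$
By the Cauchy--Schwarz inequality,
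\begin{equation}\label{cone}
\|(K_\p*(v_1\bar v_2))\,u_1u_2\|_1\le B_\p(u_1,v_1)B_\p(u_2,v_2).
\end{equation}
Let $\delta_1\le\delta_0$ be dyadic and $\mu=\delta_1N$. Define
\begin{gather*}
v=P_{\le\mu}\psi,\qquad F_N=(1-b)\im(v_1\bar v_2),\\
a_N=K*F_N,\qquad\alpha_\p=K_\p*F_N,\qquad g_\p=\Theta_\p*F_N,
\end{gather*}
so that $a_N=\alpha_\p+\nabla g_\p$.

Through Lemma \ref{prop} we assume that the solution, or the member $h=0$ of the family, satisfies
\begin{equation}\label{H}
\|\psi\|_{L^\infty L^2}\le E,\qquad\|\psi\|_4\le\epsilon\le1.
\end{equation}
Then $|a_N|+|\nabla g_\p|\le C\|F_N\|_{L^1_x}^{1/2}\|F_N\|_{L^\infty_x}^{1/2}\le C(b)E^2\mu$. We can therefore fix $\delta_1=\delta_1(b,E)$ such that
\begin{equation}\label{d1}
|a_N|\le\delta_0N,\qquad\|[e^{ig_\p},P''_\p]\|_{L^4\to L^4}\le\tfrac12.
\end{equation}
By the Hardy--Littlewood--Sobolev inequality, $A$, $a_N$ and $\nabla g_\p$ are quadratic in $\psi$ through bilinear maps that are bounded
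\begin{equation}\label{hls}
L^\infty L^2\times L^4\to L^4\qquad\text{and}\qquad L^4\times L^\infty L^2\to L^4.
\end{equation}
So their $L^4$ norms are $O(\epsilon)$.

Call a function \emph{superlinear in} $\mathcal W$ if it is a finite sum of real multilinear expressions of degree at least two in $\Psi$, each bounded from $L^4\times\dots\times L^4$ to $\mathcal W$ uniformly in $N$ and $I$. Under \eqref{H} its norm is $O(\epsilon^2)$.

\begin{lemma}\label{pot}
The functions $\mathbf V$, $\nabla a$, $\nabla a_N$, $\nabla\alpha_\p$ are superlinear in $L^2$. The functions $N(a-a_N)$ and $\partial_tg_\p$ are superlinear in $\V$. Under \eqref{H} we have $[v]_N\lesssim1$.
\end{lemma}
\begin{proof}[\textbf{Proof of Lemma \ref{pot}}]
The first assertion holds because multipliers of order zero are bounded on $L^2$. Note also that $\curl\psi=i(A_2\psi_1-A_1\psi_2)$ is superlinear in $L^2$.

Put $u=P_{>\mu}\psi$ and $z=\psi+v$. Then
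$$(1-b)F-F_N=\tfrac12(1-b)\im(u_1\bar z_2-u_2\bar z_1).$$
Write $u=\nabla\varphi+u'$, where $\varphi=\Delta^{-1}\dv u$ and $u'=\nabla^\perp\Delta^{-1}\curl u$. We have $\|\varphi\|_4\lesssim\mu^{-1}\|\psi\|_4$ and $\|u'\|_2\lesssim\mu^{-1}\|\curl\psi\|_2$, and
$$u_1\bar z_2-u_2\bar z_1=\curl(\varphi\bar z)+\big(u'_1\bar z_2-u'_2\bar z_1-\varphi\curl\bar z\big).$$
Here $N\varphi\bar z$ is superlinear in $L^2$, and $N$ times the bracket is superlinear in $L^{4/3}$. The operator $K*\curl$ is bounded on $L^2$, and $K*$ maps $L^{4/3}$ to $L^{4/3}L^4$. This proves the claim for $N(a-a_N)$.

Next, $f=L_av=P_{\le\mu}L_a\psi+[L_a,P_{\le\mu}]\psi$ is superlinear in $L^{4/3}$, by Lemma \ref{gauge} and \eqref{comm}. Together with the bounds for $a-a_N$ and its gradient, this gives $\|\bar v\cdot L_{a_N}v\|_1\lesssim1$. So $[v]_N\lesssim1$ by \eqref{d1}.

Finally,
$$\partial_t\im(v_1\bar v_2)=\partial^j\big(J_j-2a_j\im(v_1\bar v_2)\big)+\re(v_1\bar f_2-f_1\bar v_2),$$
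where $J_j=\re(\bar v_2\partial_jv_1-\bar v_1\partial_jv_2)$. We have
\begin{align*}
J_1&=\partial_1\re(v_1\bar v_2)-\partial_2|v_1|^2-2\re(\bar v_1\curl v),\\
J_2&=-\partial_2\re(v_1\bar v_2)+\partial_1|v_2|^2-2\re(\bar v_2\curl v).
\end{align*}
Thus $\partial_tF_N=\partial_j\partial_kT_{jk}+\partial_jT_j+T$, where $T_{jk}$, $T_j$, $T$ are superlinear in $L^2$, $L^{4/3}$, $L^1$. Convolution with $\nabla^2\Theta_\p$, $\nabla\Theta_\p$, $\Theta_\p$ maps these spaces to $L^2$, $L^{4/3}L^4$, $L^1L^\infty$, respectively. This proves the claim for $\partial_tg_\p$.
\end{proof}

\section{Linear Estimates}

\begin{lemma}\label{free}
If $u\in C^1(I;L^2)$ has Fourier support in $B(\xi_\p,4\delta_0N)$, then
$$\|u\|_4\lesssim\|u(t_0)\|_{L^2}+\|L_0u\|_{\N_\p}.$$
\end{lemma}
\begin{proof}[\textbf{Proof of Lemma \ref{free}}]
Let $I_1,\dots,I_d\subset I$ be disjoint intervals, $z_n=\int_{I_n}e^{-it\square}L_0u\,dt$, and $\Gamma^2=\sum\|z_n\|_{L^2}^2$. By the Strichartz and Minkowski inequalities, $w=(e^{it\square}z_n)_{n\le d}$ is $O(\Gamma)$ times a $\p$-wave. Hence
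$$\Gamma^2=\sum_n\int_{I_n}\langle L_0u,e^{it\square}z_n\rangle\,dt\le\big\||L_0u||w|\big\|_1\lesssim\Gamma\|L_0u\|_{\N_\p}.$$
So the $2$-variation of $e^{-it\square}u(t)$ is $O(\|L_0u\|_{\N_\p})$. Now we use the embedding $V^2\subset U^4$ of \cite{KT,HHK}. It states that a continuous $L^2$-valued function with supremum and $2$-variation at most $1$ is a combination, with coefficients of $\ell^1$ norm $O(1)$, of step functions $\sum1_{I_n}\varphi_n$ with $\sum\|\varphi_n\|_{L^2}^4\le1$. We conclude by applying the Strichartz estimate to each step.
\end{proof}

\begin{lemma}\label{lin}
Assume \eqref{H} with $\epsilon\le\epsilon(b,E)$. If $u\in C^1(I;L^2)$ has Fourier support in $B(\xi_\p,2\delta_0N)$, then
$$\|u\|_{Z_\p}\lesssim\|u(t_0)\|_{L^2}+\|L_{a_N}u\|_{\N_\p}.$$
\end{lemma}
\begin{proof}[\textbf{Proof of Lemma \ref{lin}}]
Let $M_0$ be the right-hand side and $M_1=[u]_N+\|u\|_4$. Then $u/M_1$ is a $\p$-wave, so $\|u\|_{Z_\p}\le M_1$ and $\|\bar u\cdot L_{a_N}u\|_1\le M_0M_1$. By \eqref{mass} and \eqref{d1},
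$$[u]_N^2\le4M_0M_1.$$
By \eqref{conj} and Lemma \ref{pot},
$$L_0(e^{ig_\p}u)=e^{ig_\p}\big(L_{a_N}u-2i\alpha_\p^j\partial_ju+Wu\big),\qquad\|W\|_\V\lesssim\epsilon^2.$$
For a $\p$-wave $w$, \eqref{cone} and Lemma \ref{trans} give
$$\big\||\alpha_\p||\nabla u||w|\big\|_1\lesssim NB_\p(u,v)B_\p(w,v)\lesssim[u]_N[v]_N^2\lesssim[u]_N.$$
This bound has no small factor, but it does not contain $\|u\|_4$. Since $P''_\p u=u$, \eqref{d1} and Lemma \ref{free} yield
$$\|u\|_4\le2\|P''_\p(e^{ig_\p}u)\|_4\lesssim M_0+[u]_N+\epsilon^2M_1.$$
Hence $M_1\lesssim M_0+(M_0M_1)^{1/2}+\epsilon^2M_1$, and so $M_1\lesssim M_0$.
\end{proof}

\section{Trilinear estimates}

\begin{lemma}\label{tri}
Let $\lambda,\lambda'\le\delta_0N$ and $f=P_\lambda u_1\overline{P_{\lambda'}u_2}$. Then
\begin{align*}
\|(K_\p*f)u_3\|_{\N_\p}&\lesssim N^{-1}\gamma(\lambda,\lambda')^{1/2}\|u_1\|_{Z_\lambda}\|u_2\|_{Z_{\lambda'}}\|u_3\|_{Z_\p},\\
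\|\Theta_\p*f\|_\infty&\lesssim\gamma(\lambda,\lambda')\|u_1\|_{Z_\lambda}\|u_2\|_{Z_{\lambda'}}.
\end{align*}
\end{lemma}
\begin{proof}[\textbf{Proof of Lemma \ref{tri}}]
If $\gamma(\lambda,\lambda')\ge1/8$, use \eqref{cone}, \eqref{Bz} and the boundedness of $\Theta_\p$. By symmetry we may now assume $\lambda\ge16\lambda'$. Then $f$ has frequencies of size $\lambda$. Away from the origin, $\widehat{K_\p}$ and $\widehat{\Theta_\p}$ are smooth and homogeneous of degrees $-1$ and $-2$. So $K_\p$ may be replaced by a kernel with $L^1$ norm $O(\lambda^{-1})$, and $\Theta_\p$ by a kernel with $L^2$ norm $O(\lambda^{-1})$.

For the first bound, we test against a $\p$-wave and use \eqref{bil} twice. This gives the factor $\lambda^{-1}(\lambda\lambda')^{1/2}N^{-1}$. For the second, we use $\|f\|_{L^2_x}\lesssim\lambda'\|P_\lambda u_1\|_{L^2_x}\|P_{\lambda'}u_2\|_{L^2_x}$.
\end{proof}

\begin{lemma}\label{prod}
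Let $c_\lambda=\|u\|_{Z_\lambda}$. Then $\|P_\p(Vu)\|_{\N_\p}$ is bounded by a constant times each of
$$\|V\|_2(\K c)_N\qquad\text{and}\qquad\|V\|_2(\HH c)_N+\|P_{>N/8}V\|_2\|c\|_{\ell^2}.$$
The same bounds hold for $\|[L_\alpha,P_\p]u\|_{\N_\p}$, with $V=\nabla\alpha$.
\end{lemma}
\begin{proof}[\textbf{Proof of Lemma \ref{prod}}]
Let $w$ be a $\p$-wave. By \eqref{bil}, the product of $w$ with any translate of $P_\lambda u$ has $L^2$ norm $O(\gamma(N,\lambda)^{1/2}c_\lambda)$. So $P_\lambda u$ contributes $O(\|V\|_2\gamma(N,\lambda)^{1/2}c_\lambda)$; for the commutator we use \eqref{comm}. If $\lambda\le N/16$, then $P_{\le N/8}V$ and $P_{\le N/8}\alpha$ do not contribute. It remains to sum in $\lambda$.
\end{proof}

By Lemma \ref{gauge}, $L_{a_N}P_\p\bpsi=f_\p$, where
\begin{equation}\label{fp}
f_\p=P_\p(\mathbf V\bpsi)+[L_a,P_\p]\bpsi+(L_{a_N}-L_a)P_\p\bpsi.
\end{equation}

\begin{lemma}\label{apr}
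Consider a single solution satisfying \eqref{H} with $\epsilon\le\epsilon(b,E)$, and let $c_N=\|\psi\|_{Z_N}$. Then
\begin{equation}\label{env}
c_N\lesssim\sum_\lambda\gamma(N,\lambda)^{1/4}\|P_\lambda\psi(t_0)\|_{L^2},\qquad\|c\|_{\ell^2}\lesssim1,
\end{equation}
and $\|f_\p\|_{\N_\p}\lesssim\epsilon(\M c)_N$. If $\epsilon\le\epsilon(b,E,X)$, then $\|c\|_y\lesssim\|\psi(t_0)\|_Y$.
\end{lemma}
\begin{proof}[\textbf{Proof of Lemma \ref{apr}}]
By Lemma \ref{pot} and \eqref{basic}, the last term in \eqref{fp} has norm $O(\epsilon^2c_N)$. Lemma \ref{prod} then gives $\|f_\p\|_{\N_\p}\lesssim\epsilon^2(\K c)_N$. By Lemma \ref{lin},
$$c_\lambda\lesssim\|P_\lambda\psi(t_0)\|_{L^2}+\epsilon^2(\K c)_\lambda.$$
We multiply by $\gamma(N,\lambda)^{1/4}$, sum in $\lambda$, and absorb the last term. This proves \eqref{env}.

We have $P_{>M}(P_{\le M/4}u\,P_{\le M/4}u')=0$. Using this first in \eqref{hls} and then in the quadratic expressions $\mathbf V$ and $\nabla a$, we obtain
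\begin{equation}\label{tail}
\|P_{>N/32}\Psi\|_4\lesssim(\HH c)_N,\qquad\|P_{>N/8}(\mathbf V,\nabla a)\|_2\lesssim\epsilon(\HH c)_N.
\end{equation}
So Lemma \ref{prod} also gives $\|f_\p\|_{\N_\p}\lesssim\epsilon(\HH c)_N$. Hence $c_N\lesssim\|P_N\psi(t_0)\|_{L^2}+\epsilon(\M c)_N$, and the last assertion follows from \eqref{young}.
\end{proof}

\section{Multilinear Estimates}

We first bound all the Taylor coefficients in $h$ of the gauge fields.

\begin{lemma}\label{prop}
Consider a smooth family of solutions that satisfies \eqref{H} at $h=0$, with $\epsilon=\epsilon(b,E,X)$ small. If $\psi(t_0)$ is controlled in $Y$ and $\psi_3(t_0)$ in $L^2$, then $\psi$ is controlled in $L^\infty Y\cap L^4$ and $\psi_3$ in $L^\infty L^2$.
\end{lemma}
\begin{proof}[\textbf{Proof of Lemma \ref{prop}}]
Put
$$c_N=\|\psi^\circ\|_{Z_N},\qquad d_N=\tn{\delta\bpsi}_{Z_N},\qquad e_N=\tn{P_N\delta\bpsi(t_0)}_{L^2},\qquad D=\|d\|_{\ell^2}.$$
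Define $d'$ and $e'$ in the same way with $\psi$ in place of $\bpsi$. We shall prove that $D\le\epsilon$ implies
\begin{equation}\label{boot}
D\lesssim\|e\|_{\ell^2},\qquad\|d'\|_y\lesssim\|e'\|_y+D\|c\|_y.
\end{equation}
This suffices. Indeed, $\|e\|_{\ell^2}+\|e'\|_y\to0$ as $\rho\to0$, at a rate depending only on the control constants. For fixed $n_0$, $D$ is continuous in $\rho$ and vanishes at $\rho=0$. Hence $D\le\epsilon$ and \eqref{boot} hold for some $\rho>0$ independent of $n_0$. Since the third component of $\delta\bpsi$ is $h\psi_3$, the lemma then follows from \eqref{basic} and Lemma \ref{apr}.

\textbf{Step 1. The sources.} Assume $D\le\epsilon$. By \eqref{basic} and \eqref{hls},
$$\tn{\Psi}_4\lesssim\epsilon,\qquad\tn{\delta\Psi}_4+\tn{\nabla\delta g_\p}_4\lesssim D.$$
So $\tn{\delta T}\lesssim\epsilon D$ for each superlinear function $T$ in Lemma \ref{pot}. Lemma \ref{prod} was obtained by summing bilinear bounds for single dyadic pieces, so it holds for the Taylor norms. Applying it to \eqref{fp}, we get
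\begin{equation}\label{df1}
\tn{\delta f_\p}_{\N_\p}\lesssim\epsilon\,\K(d+Dc)_N.
\end{equation}
For the first two components $f'_\p$ of $f_\p$ the same holds with $d'$ in place of $d$. These components involve only $\Psi'=(\psi,A)$ and the upper $2\times2$ block $\mathbf V'$ of $\mathbf V$. The proof of \eqref{tail} gives
\begin{gather*}
\tn{P_{>N/32}\Psi'}_4\lesssim\HH(c+d')_N,\qquad\tn{P_{>N/32}\delta\Psi'}_4\lesssim\HH(d'+Dc)_N,\\
\tn{P_{>N/8}\delta(\mathbf V',\nabla a)}_2\lesssim\HH(\epsilon d'+Dc)_N.
\end{gather*}
Using also the second bound of Lemma \ref{prod}, we conclude that
\begin{equation}\label{df2}
\tn{\delta f'_\p}_{\N_\p}\lesssim\M(\epsilon d'+Dc)_N.
\end{equation}

\textbf{Step 2. The change of phase.} Let $u=P_\p\bpsi$, $\theta=\delta g_\p$, and
$$T_N=\sum_{\lambda<N}(\K c)_\lambda d_\lambda\lesssim D.$$
The function $\delta F_N$ is a sum of products of $\delta v$ with $v^\circ$ or $\delta v$. We decompose both factors dyadically and use Lemma \ref{tri}. This gives
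\begin{equation}\label{theta}
\tn{\theta}_\infty\lesssim T_N+D^2,\qquad\tn{\delta\alpha_\p^j\partial_ju}_{\N_\p}\lesssim(T_N+D^2)(c_N+d_N).
\end{equation}
Summing the exponential series, we also get $\tn{e^{i\theta}-1}_\infty\lesssim T_N+D^2$.

Let $L^\circ=L_{a_N^\circ}$ and $z=e^{i\theta}u-u^\circ$. Since $a_N-a_N^\circ=\nabla\theta+\delta\alpha_\p$, \eqref{conj} and Step 1 give
$$L^\circ z=e^{i\theta}f_\p-f_\p^\circ+e^{i\theta}\big(-2i\,\delta\alpha_\p^j\partial_ju+Wu\big),\qquad\tn{W}_\V\lesssim\epsilon D.$$
By \eqref{comm},
$$\tn{[L^\circ,P'_\p]z}_{4/3}\lesssim\epsilon^2\tn{z}_4\lesssim\epsilon^2(d_N+Dc_N).$$
We apply Lemma \ref{lin} to each Taylor coefficient of $P'_\p z$, and use the identity
$$\delta u=P'_\p z-P'_\p\big((e^{i\theta}-1)u\big).$$
By \eqref{df1}, \eqref{theta}, the bound for $f_\p^\circ$ in Lemma \ref{apr}, and $D\le\epsilon$, we obtain
\begin{equation}\label{dN}
d_N\lesssim p_N+c_NT_N,\qquad p=e+\epsilon\,\K(d+Dc).
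\end{equation}
The same argument for the first two components, with \eqref{df2}, gives
\begin{equation}\label{dN2}
d'_N\lesssim e'_N+\M(\epsilon d'+Dc)_N.
\end{equation}

\textbf{Step 3. Summation.} By \eqref{dN},
$$T_{2N}\le\big(1+C(\K c)_N^2\big)T_N+C(\K c)_Np_N.$$
We have $T_N\to0$ as $N\to0$, and $\|\K c\|_{\ell^2}\lesssim1$. So the discrete Gronwall inequality gives $\sup_NT_N\lesssim\|p\|_{\ell^2}$. Returning to \eqref{dN}, we find $D\lesssim\|p\|_{\ell^2}\lesssim\|e\|_{\ell^2}+\epsilon D$. This proves the first bound in \eqref{boot}. The second follows from \eqref{dN2} and \eqref{young}.
\end{proof}

In the rest of this section the time is fixed and \eqref{H} is not assumed. We use the following standard product rules on $\R^2$, see \cite{BCD}. The space $X$ is an algebra, and $X\cdot Y\subset Y$. Also $H^{\tau_1}\cdot H^{\tau_2}\subset H^\tau$ if $\tau\le\min(\tau_1,\tau_2)$, $\tau<\tau_1+\tau_2-1$ and $\tau_1+\tau_2>0$.

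\begin{lemma}\label{mult}
With a constant depending only on $\|\nabla s\|_{L^2}$,
\begin{equation}\label{Genv}
\|P_N(GP_\lambda u)\|_{L^2}\le C\gamma(N,\lambda)^{1/2}\|P_\lambda u\|_{L^2}.
\end{equation}
The entries of $G$ are multipliers of $Y$, with norm bounded in terms of either $\|\nabla s\|_Y$ or $\|\psi\|_Y$.
\end{lemma}
\begin{proof}[\textbf{Proof of Lemma \ref{mult}}]
Since $K\in L^{2,\infty}$ and $F\in L^1$, we have $\nabla G\in L^{2,\infty}$. Hence $\|P_{>M}G\|_{L^4}\le CM^{-1/2}$. If $\gamma(N,\lambda)\ge1/8$, \eqref{Genv} is trivial. Otherwise $G$ may be replaced by $P_{>M}G$ with $M=\max(N,\lambda)/8$. Then \eqref{Genv} follows from H\"older's inequality and Bernstein's inequality at the lower frequency. This also proves the second assertion for $r=0$.

Let $r>0$, and choose $r'$ with $\max(0,r-1)<r'<r$. Now $|\psi|=|\nabla s|$ lies in some $L^p$ with $2<p<\infty$, and hence so do $A$ and $\nabla G$. Thus $G$ multiplies $H^1$, and by interpolation $H^\tau$ for $0\le\tau\le1$.

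Suppose that $G$ multiplies $H^\tau$, where $0<\tau\le r'$. Under either assumption $\psi\in H^\tau$, so $F\in H^{\tau-1}\cap L^1$. Then $P_{>1}A\in H^\tau$, while $P_{\le1}A$ is bounded with all its derivatives. So $\Omega_j$ maps $H^{\tau+1}$ to $H^\tau$, and by \eqref{frame} $G$ multiplies $H^{\tau+1}$. In finitely many steps we reach $H^{r'+1}$. Real interpolation with $L^2$ gives $Y$.
\end{proof}

\begin{lemma}\label{equiv}
For a smooth family the following are equivalent.

(i) $\nabla s$ is controlled in $Y$ and $\partial_hs$ is controlled in $L^2$.

(ii) $\psi$ is controlled in $Y$ and $\psi_3$ is controlled in $L^2$.
\end{lemma}
\begin{proof}[\textbf{Proof of Lemma \ref{equiv}}]
Fix an integer $m>\sigma+1$ and let $\A=X+C^m_b$. This is a Banach algebra whose elements multiply $X$, $Y$ and $L^2$. In both cases, by Lemma \ref{mult}, $G^\circ$ multiplies $Y$ and $s^\circ$ is bounded in $\A$. Put
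$$\G=G(G^\circ)^T,\qquad\omega=G\Omega_3=s\times\partial_hs+A_3s.$$
By \eqref{frame} and the equality of the mixed derivatives of $G$,
\begin{equation}\label{ode}
\partial_h\G=\omega\times\G,\qquad\G^\circ=\mathrm{Id},\qquad\partial_k\omega=G\,\partial_h\Omega_k.
\end{equation}
The function $\omega$, and hence $\G$, is smooth in $h$ with values in $\A$. Control is preserved by $\partial_h$ and by bounded multilinear maps. By Cauchy's method of majorants, it is also preserved by solving a polynomial differential equation in $h$ with controlled coefficients.

Assume (i). Then $\partial_hs$ is controlled in $X$, $s$ in $\A$, and $F_{k3}$ in $Y\cap L^1$. So $P_{>1}A_3$ is controlled in $X$ and $P_{\le1}A_3$ in $C^m_b$. Thus $\omega$ is controlled in $\A$, and by \eqref{ode} so is $\G$. Now (ii) follows from
\begin{equation}\label{back}
\partial_ls=\G G^\circ(\re\psi_l,\im\psi_l,0)^T,
\end{equation}
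since $\G$ and $G^\circ$ are orthogonal.

Assume (ii). By \eqref{ode} we have $\omega=\mathcal L\G$, where $\mathcal L=\mathcal L(h)$ is the linear map
$$\mathcal L\Gamma=P_{\le1}(\Gamma G^\circ\Omega_3)+P_{>1}\Delta^{-1}\partial_k(\Gamma G^\circ\partial_h\Omega_k).$$
We claim that $\mathcal L$ is controlled as an operator on $\A$. Then $\partial_h\G=(\mathcal L\G)\times\G$ shows that $\G$ is controlled in $\A$, and \eqref{back} gives (i).

The function $\Omega_3$ is controlled in $L^{2,\infty}$, and $P_{\le1}$ maps this space to $C^m_b$. The first two components of $\partial_h\Omega_k$ are controlled in $Y$, and $P_{>1}\Delta^{-1}\partial_k$ maps $Y$ to $X$. The third component contributes $P_{>1}\Delta^{-1}\partial_k(\Gamma s^\circ\partial_hA_k)$. So it remains to prove, for $\beta=K*(uu')$, that
\begin{equation}\label{last}
\|P_{>1}\Delta^{-1}\dv(\varphi\beta)\|_\A\lesssim\|\varphi\|_\A\|u\|_Y\|u'\|_Y.
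\end{equation}
Let $\|u\|_Y=\|u'\|_Y=1$. The part $P_{\le1}\beta$ is bounded in $C^m_b$, and $P_{>1}\Delta^{-1}\dv$ has an integrable kernel. So we may replace $\beta$ by $\beta'=P_{>1}\beta$. If $r>0$, the product rules show that $\beta'$ is bounded in $Y$, and \eqref{last} follows.

If $r=0$, we know only that $\|P_N\beta'\|_{L^2}\lesssim1$, and we use $\dv(\varphi\beta')=\nabla\varphi\cdot\beta'$. For $\varphi\in C^m_b$ this product lies in $B^0_{2,\infty}$, which suffices. For $\varphi\in B^1_{2,1}$ it is enough to treat a piece with Fourier support in $B(0,2\lambda)$, $\lambda\ge1$. By Bernstein's inequality,
$$N^{-1}\|P_N\dv(\varphi\beta')\|_{L^2}\lesssim
\begin{cases}
N^{-1}\|\nabla\varphi\|_{L^\infty}&\text{if }N\ge16\lambda,\\
N^{1/2}\|\varphi\|_{L^2}\|P_{\le64\lambda}\beta'\|_{L^4}&\text{if }N<16\lambda.
\end{cases}$$
Both quantities are $O(\gamma(N,\lambda)^{1/2}\lambda\|\varphi\|_{L^2})$. Summing in $N$ proves \eqref{last}.
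\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}

\begin{lemma}\label{life}
Let $f\in H^\infty_Q$, and let $s$ be the maximal smooth solution.

(a) If $\|\nabla f\|_Y\le R$ and $\|\nabla s\|_{L^4(I\times\R^2)}\le R$ on an interval $I\ni0$, then $\sup_I\|\nabla s\|_Y\le C(b,X,R)$. Moreover, $s$ continues past any finite endpoint of $I$.

(b) There is $\epsilon_1(b,E)>0$ such that, if $\|\nabla f\|_{L^2}\le E$ and $\|P_N\nabla f\|_{L^2}\le\epsilon_1$ for all $N\ge\Lambda$, then $s$ exists for $\Lambda^2|t|\le\epsilon_1$, and $\|\nabla s\|_{L^4}\le1/2$ there.
\end{lemma}
\begin{proof}[\textbf{Proof of Lemma \ref{life}}]
(a) By \eqref{energy}, $\|\psi\|_{L^\infty L^2}\le C(b,R)$. We split any compact subinterval of $I$ into $C(b,X,R)$ intervals on which Lemma \ref{apr} applies, and use Lemma \ref{mult}. This proves the bound. Applied with $Y=H^m$, it bounds $\nabla s$ in every $H^m$, and then $\partial_ts$ in $L^2$. So on bounded intervals $s$ stays bounded in every $H^m_Q$, and it can be continued.

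(b) Take $\epsilon\le1/2$ as in \eqref{env} for the energy bound $E+1$, with $C(b)\epsilon^4\le1$. Let $I\ni0$ be a compact interval of existence inside $\{\Lambda^2|t|\le\epsilon_1\}$ on which $\|\psi\|_4\le\epsilon$. By \eqref{energy}, \eqref{H} holds with $E+1$. By \eqref{env} and \eqref{Genv},
$$\|c\|_{\ell^2}\lesssim1,\qquad c_N\lesssim\epsilon_1+(\Lambda/N)^{1/4}.$$
The square function estimate and \eqref{bil} give
$$\|P_{>M}\psi\|_4^4\lesssim\sum_{N,\lambda>M}\gamma(N,\lambda)c_N^2c_\lambda^2\lesssim\sup_{N>M}c_N^2.$$
By Bernstein's inequality, $\|P_{\le M}\psi\|_4\lesssim|I|^{1/4}M^{1/2}$. Take $M\approx\epsilon_1^{-1/4}\Lambda$ if $\Lambda>0$, and let $M\to0$ if $\Lambda=0$. In both cases $\|\psi\|_4\lesssim\epsilon_1^{1/32}$, which is at most $\epsilon/2$ for small $\epsilon_1$. We conclude by continuity and (a).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t2}}]
We may assume that $I$ is compact. Since $X$ is an algebra,
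$$\Pi(f+\zeta)=(f+\zeta)(1+2f\cdot\zeta+|\zeta|^2)^{-1/2}$$
is a power series in $\zeta\in X$, whose radius and bounds depend only on $X$ and $R$. Let $\zeta\in H^\infty$ with $\|\zeta\|_X=1$, and consider the data $\Pi(f+h\zeta)$, $|h|\le\rho$. If $\rho$ is small, they satisfy (i) of Lemma \ref{equiv}, uniformly when any such $h$ is taken as the origin.

Let $I'\subset I$ be a compact interval containing $0$ on which all these solutions exist and satisfy $\|\nabla s\|_4\le R+1$. By Lemmas \ref{life}(a) and \ref{smooth} they form a smooth family, and by \eqref{energy} their energies are bounded in terms of $b$ and $R$. For each $h$, split $I'$ into $C(b,X,R)$ intervals on which Lemma \ref{prop} applies. We use Lemma \ref{equiv} at time $0$, then Lemma \ref{prop} on each interval, and Lemma \ref{equiv} again at time $t$. This gives
\begin{equation}\label{der}
\|\partial_h\psi\|_{L^4(I'\times\R^2)}\le C,\qquad\sup_{t\in I'}\|\partial_h^ns(t)\|_X\le n!\,C^n\quad(n\ge1),
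\end{equation}
for $|h|<\rho$, with $C=C(b,X,R)$.

Take $\rho\le1/(2C)$. The first bound improves the assumption on $I'$ to $\|\nabla s\|_4\le R+1/2$. By Lemma \ref{life}(a), $\nabla s$ is bounded in $H^1$ independently of $h$ and $I'$. So Lemma \ref{life}(b) lets us move either endpoint of $I'$ by a fixed amount inside $I$, keeping the bound $R+1$. Therefore we can take $I'=I$.

By \eqref{der}, the Taylor series in $h$ converges to the solution for $|h|\le\rho$. By Lemma \ref{smooth}, the solution is a smooth function of $\zeta$ near $0$ in each finite-dimensional subspace of $H^\infty$. So its $n$th Taylor coefficient $\Phi_n(\zeta)$ is a homogeneous polynomial on $H^\infty$, bounded by $C^n\|\zeta\|_X^n$. By polarization and density it extends to $X$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t1}}]
Part (a) follows from Lemmas \ref{life}(b) and \ref{smooth}. Moreover, Theorem \ref{t2} applies at every smooth $f\in\mathcal U$, with constants that are uniform on bounded subsets of $X_Q$. Taking $\zeta=f'-f$ proves (c) for smooth data with $\|f-f'\|_X\le\rho$.

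For the other pairs of smooth data it suffices to bound $\|s(t)-Q\|_X$ in terms of $R$. Lemma \ref{life}(a) bounds $\|\nabla s\|_Y$. Let $f'$ be a small rotation of $f$ about the axis $Q$, and let the angle tend to zero. The case already proved gives $\|Q\times s(t)\|_{L^2}\le C$. Now
$$|s-Q|^2=|Q\times s|^2+(1-s\cdot Q)^2,$$
and by Sobolev's inequality
$$\|1-s\cdot Q\|_{L^2}\lesssim\|\nabla(s\cdot Q)\|_{L^1}\le\|Q\times s\|_{L^2}\|\nabla s\|_{L^2}.$$
This proves (c) for smooth data.

The set $\mathcal U$ is open, and smooth data are dense in it, since $\Pi(P_{\le N}f)\to f$ in $X_Q$. So $\Phi$ extends uniquely by continuity, and (c) persists. Given $f\in\mathcal U$, choose a smooth $f'\in\mathcal U$ with $\|f-f'\|_X<\rho/2$. For small $\zeta\in X$,
$$\Phi(\Pi(f+\zeta))=\Phi(f')+\sum_{n\ge1}\Phi_n(f-f'+\zeta).$$
By polarization this is analytic near $\zeta=0$ once $f'$ is close enough to $f$.

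Finally, along an approximating sequence $s$ converges uniformly, $\nabla s$ converges in $L^\infty L^2$, and $F$ converges in $L^\infty L^1$. By \eqref{hls}, $A=K*F$ is bounded in $L^4$, so it converges weakly there. Since $s\times\square s=\partial^j(s\times\partial_js)$, we can pass to the limit in \eqref{EQ2}.
\end{proof}

\section{Proof of Theorem \ref{t3}}

After a rotation we may assume $Q=(0,0,1)$. Let $\mathbf i=(1,0,0)$ and $\mathbf j=(0,1,0)$. Below, $\beta>0$ is a small number depending on the ball $\mathcal B$.

\medskip
\textbf{Case 1. $\sigma=1$ and $q>1$.} We place the same oscillation near the two poles, where it precesses in opposite directions.

By truncating the center of $\mathcal B$ and translating, we find a smooth $f$ in the interior of $\mathcal B$ that equals $Q$ on the unit disc. Let
$$\theta_n(x)=\frac\pi n\sum_{m=2}^{n+1}\eta(2^mx).$$
Then $0\le\theta_n\le\pi$, $\theta_n=\pi$ on $B(0,2^{-n-1})$, and $\|\theta_n\|_{B^1_{2,p}}\lesssim n^{1/p-1}$ for $p\ge1$. Put $f_n=f+Q(\cos\theta_n-1)+\mathbf i\sin\theta_n\in H^\infty_Q$. By the composition estimate in $B^1_{2,p}\cap L^\infty$ (see \cite{BCD}), $f_n-f\to0$ in $X\cap H^1$. On $B(0,2^{-n-1})$ we have $f=Q$ and $f_n=-Q$.

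Choose a real $\varphi_n\in C_c^\infty(B(0,2^{-n-1}))$ with $\|\varphi_n\|_{L^2}=1$. Put $w=\beta N^{-1}\varphi_n\cos(Nx_1)$ and
$$s(0)=\sqrt{1-w^2}\,f+w\mathbf i,\qquad s'(0)=\sqrt{1-w^2}\,f_n+w\mathbf i.$$
We fix a large $n$ and let $N\to\infty$. Since $\|\sqrt{1-w^2}-1\|_{H^m}=O_n(N^{m-2})$,
$$\|s(0)-s'(0)\|_X\to\|f-f_n\|_X,\qquad\limsup\|s(0)-f\|_X\lesssim\beta.$$
So both data lie in $\mathcal B$.

For large $N$, the gradients of the rescaled data $s(x/N,0)$ and $s'(x/N,0)$ are bounded in $H^9$, independently of $n$ and of $\beta\le1$. By Lemma \ref{life} such a bound persists on a fixed time interval $[0,\tau_0]$. By \eqref{EQ2} it controls the second time derivative in $\dot H^1$. Scaling back, for $t=\tau N^{-2}$ and $\tau\le\tau_0$ we get
$$\|\nabla(s(t)-s(0)-t\partial_ts(0))\|_{L^2}\le C_0\tau^2,$$
and the same for $s'$, with $C_0=C_0(b,f)$.

At time $0$ we have $\square s=-N^2w\mathbf i+O_n(N)$ and $A^j\partial_js=O_n(N)$ in $H^1$, and likewise for $s'$. Hence, in $H^1$,
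$$N^{-2}\partial_ts(0)=-w\mathbf j+o(1),\qquad N^{-2}\partial_ts'(0)=w\mathbf j+o(1).$$
Also $\|P_N\nabla w\|_{L^2}\to\beta/\sqrt2$ and $\|P_N\nabla(s(0)-s'(0))\|_{L^2}\to0$. Therefore
$$\liminf_{N\to\infty}\|P_N\nabla(s(t)-s'(t))\|_{L^2}\ge\sqrt2\,\beta\tau-2C_0\tau^2.$$
For a small fixed $\tau$ the right-hand side is positive and independent of $n$. Since $\|u\|_X\gtrsim\|P_N\nabla u\|_{L^2}$, it remains to choose $N=N(n)$ large.

\medskip
\textbf{Case 2. $0<\sigma<1$, or $X=L^2$ and $\sigma=0$.} We use slowly modulated spin waves, whose frequency depends on the amplitude.

Let $u$ be the stereographic coordinate, so that $s=(2u,1-|u|^2)/(1+|u|^2)\in\mathbb C\times\R$. With $\Gamma(u)=2\bar u/(1+|u|^2)$ and $\mathbb P=\nabla^\perp\Delta^{-1}\curl$, \eqref{EQ2} becomes
$$\partial_tu=i\square u-i\Gamma(u)\partial^ju\,\partial_ju+2bA^j\partial_ju,\qquad A=-\mathbb P\im(\Gamma(u)\nabla u).$$
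Substitute $u=e^{ix_1}W(\nu x,t)$ with $0<\nu\le1$, and put $\D_1=i+\nu\partial_1$, $\D_2=\nu\partial_2$. Then
\begin{equation}\label{W}
\begin{gathered}
\partial_tW=i\D^j\D_jW-i\Gamma(W)\D^jW\,\D_jW+2bA^j\D_jW,\\
A=-\mathbb P\im(\Gamma(W)\D W).
\end{gathered}
\end{equation}
Let $\varrho=|W|^2/(1+|W|^2)$ and $\mathcal T=2-4b\,\partial_2^2\Delta^{-1}$. For $\nu=0$, \eqref{W} reads $\partial_tW=i(\mathcal T\varrho-1)W$. Its solution with data $W_0\in C_c^\infty$ is
$$W^0(t)=W_0\,e^{it(\mathcal T\varrho_0-1)}.$$

We claim that for every $T$ and small $\nu$ the solution $W^\nu$ of \eqref{W} with data $W_0$ exists on $[0,T]$, and that $W^\nu\to W^0$ in $C([0,T];H^7)$. The curl of $\im(\Gamma(W)\D W)$ contains only first derivatives of $W$. So $\|A\|_{H^m}\le C(\|W\|_{H^7})\|W\|_{H^m}$ for $m=7,8$. Let $z$ be a derivative of $W$ of order at most $8$, and $\varpi=(1+|W|^2)^{-2}$. Since $\nu\partial_j\varpi=-2\varpi\re(\Gamma(W)\D_jW)$, differentiating \eqref{W} gives
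$$\partial_tz=i\nu^2\varpi^{-1}\partial^j(\varpi\,\partial_jz)+V^j\partial_jz+\mathcal R,$$
where $V$ is real and
$$\|V\|_{C^1_b}+\|\partial_t\varpi\|_{L^\infty}\le C(\|W\|_{H^7}),\qquad\|\mathcal R\|_{L^2}\le C(\|W\|_{H^7})\|W\|_{H^8}.$$
The energy estimate in $L^2(\varpi\,dx)$ shows that $\|W^\nu\|_{H^8}\le C_T$ as long as $\|W^\nu-W^0\|_{H^7}\le1$. During that time $W^\nu$ solves the equation for $\nu=0$ up to an error $O(\nu)$ in $H^6$. The right-hand side of that equation is locally Lipschitz on $H^6$, so $\|W^\nu-W^0\|_{H^6}=O(\nu)$. By interpolation $\|W^\nu-W^0\|_{H^7}=O(\nu^{1/2})$. The claim follows by continuity and Lemma \ref{life}(a).

Choose a nonzero $W_0\in C_c^\infty$ with $0\le W_0\le1/2$. After stretching it in the $x_2$ direction, we may assume $\int\varrho_0\,\mathcal T\varrho_0>0$. Write $U=2W/(1+|W|^2)$. Then there is $\tau>0$ such that
$$c_*=\|U_0(1-e^{i\tau\mathcal T\varrho_0})\|_{L^2}>0.$$
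For small $\varepsilon>0$ let $W_0'=W_0\big((1+\varepsilon)/(1-\varepsilon W_0^2)\big)^{1/2}$, so that $\varrho_0'=(1+\varepsilon)\varrho_0$. For $\nu=0$ and $T=\tau/\varepsilon$, the explicit formula gives $\|U(T)-U'(T)\|_{L^2}\to c_*$ as $\varepsilon\to0$.

Now take $N$ large and $\nu=\beta^{-1}N^{\sigma-1}$. Let $s,s'$ be the solutions of \eqref{EQ} obtained from $W^\nu,W'^\nu$ after the scaling $(x,t)\mapsto(Nx,N^2t)$. Thus
$$s-Q=\big(e^{iNx_1}U(\nu Nx,N^2t),\ -2\varrho(\nu Nx,N^2t)\big),\qquad(\nu N)^{-1}=\beta N^{-\sigma}.$$
The inequality $\|u\|_X\lesssim\|u\|_{L^2}^{1-\sigma}\|u\|_{H^1}^\sigma$ gives
$$\|s(0)-Q\|_X+\|s'(0)-Q\|_X\lesssim\beta,\qquad\|s(0)-s'(0)\|_X\lesssim\beta\varepsilon.$$
As $N\to\infty$ we have $\nu\to0$. The symbol of $P_N$ equals $1$ at $(N,0)$. So at $t=TN^{-2}$, for small $\varepsilon$, the claim gives
$$\liminf_{N\to\infty}N^\sigma\|P_N(s(t)-s'(t))\|_{L^2}\ge\beta c_*/2.$$
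We let $\varepsilon\to0$ and choose $N=N(\varepsilon)$ large. This completes the proof of Theorem \ref{t3}.\qed

\end{document}
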